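\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Near-Optimal Weighted $b$-Matchings in Random-Order Streams:\\ Tower-Type Memory is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $1+\varepsilon$ approximation for the maximum weight $b$-matching problem that makes one pass over a randomly-ordered stream of $m$ edges. It works for general multi-graphs with arbitrary weights and capacities. With high probability it uses $f(\varepsilon)\cdot(|M_G|+\log^2 m)\log m$ words, where $M_G$ is an optimal solution and $f(\varepsilon)$ is a tower of twos of height $O(1/\varepsilon)$. This improves the ratio $2-\frac1{2W}+\varepsilon$ of Huang and Sellier~\cite{HS22}, and extends to $b$-matchings the recent approximation scheme of Farhadi, Hajiaghayi, and Mahdavi~\cite{FHM26}. We also prove that a tower cannot be avoided: already for unweighted bipartite matching, $f(\varepsilon)$ must be a tower of height $\Omega(\log(1/\varepsilon))$. More precisely, the ratio $1+2^{-O(\log^* n)}$ requires $n^{1+\Omega(1/\log\log n)}$ bits. Such a bound was previously known for the ratio $1+\Theta(1/\log n)$, by Assadi and Behnezhad~\cite{AB21}. Our lower bound rests on a gap amplification lemma for bipartite graphs in which the size of a matching is hidden from any small set of vertices.
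\end{abstract}

\paragraph*{Keywords} $b$-matching, random-order streams, approximation scheme, space lower bound

\section{Introduction}

Let $G=(V,E)$ be a loopless multi-graph with $n$ vertices, $m\ge 2$ edges, positive edge weights $w$, and positive integer capacities $b_v$. A \emph{$b$-matching} is a set of edges containing at most $b_v$ edges at each vertex $v$, and $M_G$ denotes one of maximum weight. Huang and Sellier~\cite{HS22} showed that for weights in $\{1,\dots,W\}$, one pass over the edges in random order gives a $2-\frac1{2W}+\varepsilon$ approximation with $O(\max(|M_G|,n)\cdot poly(\log m,W,1/\varepsilon))$ memory. Here we lower the ratio to $1+\varepsilon$ and study what this accuracy costs.

Logarithms are in base two. We write $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$, and $\log^*n$ is the least $h$ with $\tow(h)\ge n$. We write $(x)_+$ for $\max(x,0)$. A \emph{$p$-sample} of a set contains each element independently with probability $p$.

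\paragraph*{Structural Result for Bipartite Gadgets}

A prefix of a random-order stream is a sample of the graph. We therefore begin by asking how well the size of a matching can be concealed from a partial observer.

\begin{definition}\label{def:gadget}
A \emph{gadget} is a bipartite graph between \emph{inputs} $X$ and \emph{sinks} $Y$, together with two distributions $\Pb_0,\Pb_1$ of a set $A\subseteq X$ of \emph{active} inputs. The index $s\in\{0,1\}$ is the \emph{secret}, and the \emph{size} is $N=|X|+|Y|$. The \emph{deficiency} $\df(A)$ is the number of vertices of $A$ left uncovered by a maximum matching between $A$ and $Y$. The gadget has:
\begin{enumerate}[(i)]
\item \emph{gap} $\gamma$ if $\E_1[\df(A)]-\E_0[\df(A)]\ge\gamma N$;
\item \emph{order} $d$ if for every $D\subseteq X$ with $|D|\le d$, the law of $A\cap D$ does not depend on $s$.
\end{enumerate}
\end{definition}

Property~(ii) is known as bounded indistinguishability~\cite{BIVW16}. The usual way to obtain it, used in~\cite{AB21}, is to write the secret as the parity of $d+1$ bits, which costs a factor $\Theta(d)$ in the gap. We show that the gap can stay constant while the order grows faster than any power of $\log N$.

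\begin{theorem}\label{thm:gadget}
There are constants $c>0$ and $N_0\ge2$ such that for every $N\ge N_0$ there is a gadget of size at most $N$, gap $1/20$, and order at least $2^{(\log N)^c}$.
\end{theorem}

\paragraph*{Algorithmic and Hardness Results in Random-Order Streams}

The edges arrive once, in a uniformly random order. As in~\cite{HS22}, the algorithm knows $m$ and can look up the capacities. A word holds a vertex, a weight, or $O(\log m)$ bits. From now on $W$ denotes the ratio between the largest and the smallest weight; it need not be known.

\begin{theorem}\label{thm:upper}
Let $0<\varepsilon<1/2$. There is a randomized one-pass algorithm that, with probability at least $1-m^{-3}$ on a randomly-ordered stream, returns a $1+\varepsilon$ approximation of the maximum weight $b$-matching and uses
\[\tow(O(1/\varepsilon))\cdot(|M_G|+\log^2m)\cdot\log(2\min(W,m))\]
words of memory.
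\end{theorem}

For ordinary matchings in simple graphs, the ratio $1+\varepsilon$ was recently reached by Farhadi, Hajiaghayi, and Mahdavi~\cite{FHM26}. They do not need to know $m$, and for word-sized weights they use $O_\varepsilon(n\log^{C_\varepsilon}n)$ bits, with no explicit dependence on $\varepsilon$ in their main theorem. Theorem~\ref{thm:upper} allows capacities and parallel edges, its power of the logarithm does not depend on $\varepsilon$, and its memory scales with the output instead of $n$.

The lower bound of Assadi and Behnezhad~\cite{AB21} leaves room for a dependence on $\varepsilon$ as mild as $2^{O(1/\varepsilon)}$. Theorem~\ref{thm:gadget} allows us to rule out any fixed number of exponentials.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds for all large $n$. Suppose that a one-pass algorithm returns, for every unweighted simple bipartite graph on $n$ vertices given in random order, a $1+2^{-C\log^*n}$ approximation of the maximum matching with probability at least $1/2$. Then it uses $n^{1+\Omega(1/\log\log n)}$ bits.

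Consequently, if a $1+\varepsilon$ approximation uses at most $f(\varepsilon)\cdot n(\log n)^{f(\varepsilon)}$ bits for all $n$, then $f(\varepsilon)\ge\tow(\Omega(\log(1/\varepsilon)))$.
\end{theorem}

\begin{remark}
By these two theorems, the smallest error achievable for matchings with $n\cdot poly(\log n)$ memory lies between $2^{-O(\log^*n)}$ and $O(1/\log^*n)$. We do not determine the height of the tower, which remains between $\Omega(\log(1/\varepsilon))$ and $O(1/\varepsilon)$.
\end{remark}

\paragraph*{Technical Overview}

In Section~\ref{sec:gadgets} we first build gadgets of constant gap and arbitrary order, without controlling their size. Composing a gadget with itself squares its order but shrinks its gap. Two graph products then restore the gap and divide the order only by a constant. We alternate these operations, in the spirit of Dinur's gap amplification~\cite{Din07}. In Section~\ref{sec:lower} we stack $O(\log^*n)$ of the resulting gadgets, which hides the secret from a sample of constant rate. The stack then replaces the parity gadgets in the Ruzsa--Szemer\'edi construction of~\cite{GKK12,AB21}.

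The algorithm (Sections~\ref{sec:local} and~\ref{sec:upper}) shares its framework with~\cite{FHM26}. A short prefix fixes rules that select a sparse graph $F$, most of which has not arrived yet. Vertex prices are local functions of $F$. The number of cheap neighbors of a vertex is estimated from a sample, and the vertex is retired when this number is large.

We depart from~\cite{FHM26} in three ways. First, we replace their sequence of degree scales by a constant number of greedy steps. Second, we handle odd cycles and capacities through the $b$-matching polytope, in place of a random bipartition. Third, we keep $F$ fixed during a whole run of price updates and enlarge it only between runs. One of $1/\varepsilon$ enlargements captures little of the optimum, and the run preceding it succeeds. This is what bounds the height of the tower.

\paragraph*{Related Work}

In adversarial order, the ratio $2+\varepsilon$ is achievable for weighted matchings~\cite{PS19}, and no constant below $2$ is achievable even without weights~\cite{AJX26}. In random order, the ratio $2$ was first beaten in~\cite{KMM12}, and with weights in~\cite{GKMS19}. Bernstein~\cite{Ber20} obtained $3/2+\varepsilon$. This was slightly improved in~\cite{AB21} and extended to weights in~\cite{HW24}, before the scheme of~\cite{FHM26}. For weighted \emph{bipartite} $b$-matchings, the ratio $3/2+\varepsilon$ follows from work on matroid intersection~\cite{HS24,DG26}. For weighted $b$-matchings in general graphs we know of no earlier improvement on~\cite{HS22}. Graphs with the same small subgraph counts and different matching numbers were used in~\cite{KMNT20} to prove sampling lower bounds.

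\section{Gadgets for Bipartite Matchings}\label{sec:gadgets}

Let $\Gamma(B)$ be the set of neighbors of $B$. By Hall's theorem,
\begin{equation}\label{eq:hall}
\df(A)=\max_{B\subseteq A}\,(|B|-|\Gamma(B)|).
\end{equation}
The concentration inequalities we use are recalled in Appendix~\ref{app:prob}.

\begin{lemma}\label{lem:base}
For every $d$ there is a gadget of gap $1/20$ and order $d$.
\end{lemma}

\begin{proof}
Fix distinct angles $t_0,\dots,t_{2d}\in[0,1/10]$. A trigonometric polynomial $f$ of degree at most $d$ is determined by its values at these angles. Hence there are reals $c_j$, summing to $1$, with $f(\pi)=\sum_jc_jf(t_j)$ for all such $f$. Let $\mu_1$ be uniform on the $t_j$. For a small $\tau>0$, obtain a probability measure $\mu_0$ from $\mu_1$ by subtracting $\tau c_j$ from the mass of $t_j$ and putting mass $\tau$ on $\pi$. Every such $f$ has the same mean under $\mu_0$ and $\mu_1$.

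Choose $k$ with $(1-\tau)^k\le0.01$. Each $v\in\{0,1\}^k$ carries $400$ inputs and $200$ sinks. The inputs at $v$ are adjacent to the sinks at $v'$ whenever $v$ and $v'$ differ in at most one coordinate. Under $\Pb_s$, draw independently a uniform angle $\varphi$ and $\omega_1,\dots,\omega_k\sim\mu_s$. Set
\[\theta(v)=\varphi+\sum_i\omega_iv_i,\qquad a(v)=\frac{1+\cos\theta(v)}2,\]
and activate each input at $v$ independently with probability $a(v)$.

If $|D|\le d$, the conditional probability that $D\subseteq A$ is a trigonometric polynomial of degree at most $d$ in each $\omega_i$. Its mean therefore does not depend on $s$. By inclusion--exclusion, the gadget has order $d$.

Let $s=0$. With probability at least $0.99$, some $\omega_i$ equals $\pi$. In this case pair the points $v,v'$ that differ in coordinate $i$, so that $a(v)+a(v')=1$. Each pair spans a complete bipartite graph with $800$ inputs and $400$ sinks. Its number of active inputs has mean $400$ and variance at most $200$. Thus
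\[\E_0[\df(A)]\le(0.01+\sqrt{200}/800)\,|X|\le0.03|X|.\]

Let $s=1$. Let $B$ consist of the active inputs at the points with $|\theta(v)|\le\pi/2$, angles being taken modulo $2\pi$. Then $\Gamma(B)$ lies at points with $|\theta(v)|\le\pi/2+1/10$. As each $\theta(v)$ is uniform,
\[\E_1[\df(A)]\ge\frac{\pi/2+1}{2\pi}\,|X|-\frac{\pi+1/5}{2\pi}\cdot\frac{|X|}2\ge0.14|X|.\]
The size is $1.5|X|$, and $0.11/1.5>1/20$.
\end{proof}

Given a gadget, write $\delta_s=\E_s[\df(A)]$. Its \emph{$M$-block} consists of $M$ disjoint copies, drawn independently with a common secret, and $\lfloor M\delta_0\rfloor$ extra sinks adjacent to all inputs. The block inherits the order of the gadget.

\begin{proposition}\label{prop:block}
Consider a gadget of size $N$ and gap $\gamma$. Let $0<\eta\le1$ and $M\ge(6/(\eta\gamma))^2$. The $M$-block has size at most $2MN$, and there is an integer $\kappa\in[\gamma MN/2,MN]$ such that in the block $\E_s|\df(A)-s\kappa|\le\eta\kappa$ for $s\in\{0,1\}$.
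\end{proposition}

\begin{proof}
Take $\kappa=\lfloor M(\delta_1-\delta_0)\rfloor$. The total deficiency $Z$ of the copies has mean $M\delta_s$ and variance at most $MN^2$. By~\eqref{eq:hall}, the block has deficiency $(Z-\lfloor M\delta_0\rfloor)_+$. The expected error is therefore at most $\sqrt MN+2\le3\sqrt MN\le\eta\kappa$.
\end{proof}

We say that a gadget has \emph{leakage} $\lambda$ at rate $p$ if, for an independent $p$-sample $S$ of $X$, the two laws of $(S,A\cap S)$ are within total variation distance $\lambda$. Its $M$-block then has leakage $M\lambda$.

\begin{lemma}[Composition]\label{lem:compose}
Take an outer gadget of size $N$, gap $\gamma$, and order $d$, and an inner gadget of size $N'$ and gap $\gamma'$. Let $M=\lceil(24/(\gamma\gamma'))^2\rceil$. There is a gadget of size at most $2MNN'$ and gap $\gamma\gamma'/8$ such that:
\begin{enumerate}[(i)]
\item it has order $dd'$ if the inner gadget has order $d'$;
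\item it has leakage $(NM\lambda)^{d+1}$ at rate $p$ if the inner gadget has leakage $\lambda$ at rate $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:block} to the inner gadget with $\eta=\gamma/4$. Replace each outer input $x$ by an $M$-block, and each outer sink $y$ by $\kappa$ sinks. If $xy$ is an outer edge, join these sinks to all inputs of the block of $x$. Draw the outer active set $A$, and then draw the active sets $A_x$ of the blocks independently, with secrets $\mathbf 1[x\in A]$. By~\eqref{eq:hall}, the new deficiency is
\[\max_{U\subseteq X}\Big(\sum_{x\in U}\df(A_x)-\kappa|\Gamma(U)|\Big).\]
It differs from $\kappa\df(A)$ by at most $\sum_x|\df(A_x)-\kappa\mathbf 1[x\in A]|$, whose mean is at most $\eta\kappa N$. So the two expected deficiencies differ by at least $\kappa\gamma N/2\ge(\gamma\gamma'/8)\cdot2MNN'$.

For~(i), a set of at most $dd'$ inputs has more than $d'$ elements in at most $d$ blocks. The joint law of the secrets of these blocks does not depend on $s$. What is seen in any other block does not depend on the secret of that block.

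For~(ii), let $Q_0,Q_1$ be the laws of the sampled view of a block, and let $\tau\le M\lambda$ be their distance. We can write $Q_j=(1-\tau)Q+\tau Q'_j$ with $Q$ independent of $j$. In other words, each block consults its secret only with probability $\tau$, independently of everything else. When at most $d$ blocks do so, the law of the whole view does not depend on $s$. More than $d$ blocks do so with probability at most $(N\tau)^{d+1}$.
\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}[Gap amplification]\label{lem:amplify}
For every $0<\gamma\le1$ there is an integer $T$ such that any gadget of size $N\ge2$, gap $\gamma$, and order $d\ge1$ yields a gadget of size at most $N^T$, gap $1/20$, and order $\lfloor d/T\rfloor$.
\end{lemma}

\begin{proof}
Choose an integer $t$ with $e^{-t\gamma^2/32}\le0.001$, and $0<\eta\le\gamma/4$ with $(1\pm\eta)^t\in[0.999,1.001]$. Set $q=5\lceil1/\gamma\rceil$ and $k=q^t/5$. We transform the gadget three times.

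\emph{Balancing.} As $d\ge1$, the mean $a=\E_s|A|$ does not depend on $s$. It satisfies
\[\gamma N\le\delta_1\le a\le|Y|+\delta_0\le N.\]
Take an $M$-block with $M\ge2/\gamma$ and call its set of sinks $Y_1$. Then $\gamma MN/2\le\lfloor Ma\rfloor\le|Y_1|\le MN$. Add $|Y_1|-\lfloor Ma\rfloor$ inputs that are always active and adjacent to all sinks. Then add isolated inputs that are never active, until the set $X_1$ of inputs has size $q|Y_1|$. Let $A_1$ be the active set.

The number of active inputs and the deficiency of the block have standard deviation at most $\sqrt MN$. By Chebyshev's inequality, for $M$ large in terms of $\gamma$ only, the following holds with probability at least $0.999$ for each $s$:
\begin{itemize}
\item $(1-\eta)|Y_1|\le|A_1|\le(1+\eta)|Y_1|$;
\item if $s=0$, at least $(1-\eta)|Y_1|$ vertices of $A_1$ can be matched (match the block first, and then send the new active inputs to free sinks);
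\item if $s=1$, some $B_1\subseteq A_1$ has $|B_1|-|\Gamma(B_1)|\ge\gamma|Y_1|/2$, and hence
\begin{equation}\label{eq:dens}
\frac{|B_1|}{|A_1|}-\frac{|\Gamma(B_1)|}{|Y_1|}\ge\frac\gamma2-\eta\ge\frac\gamma4 .
\end{equation}
\end{itemize}
We assume this event in the next two steps.

\emph{Tensor power.} Let $X_2=X_1^t$, $Y_2=Y_1^t$, and $A_2=A_1^t$. Two tuples are adjacent if they are adjacent in every coordinate. Then $|X_2|=5k|Y_2|$ and $0.999|Y_2|\le|A_2|\le1.001|Y_2|$. If $s=0$, the $t$-th power of the matching shows that $\df(A_2)\le0.002|Y_2|$.

If $s=1$, let $\tau$ be the average of the two fractions on the left of~\eqref{eq:dens}. Let $B_2$ consist of the tuples of $A_2$ with at least $\tau t$ coordinates in $B_1$. Their neighbors have at least $\tau t$ coordinates in $\Gamma(B_1)$. Hoeffding's inequality, applied to uniform tuples of $A_2$ and of $Y_2$, gives
\[|B_2|\ge0.998|Y_2|\qquad\text{and}\qquad|\Gamma(B_2)|\le0.001|Y_2|.\]
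Thus either almost all or almost none of the active inputs can be matched. However, they now form only a small fraction of $X_2$.

\emph{Cartesian power.} Let $X_3=X_2^k$. Let $Y_3$ be the set of $k$-tuples with one coordinate in $Y_2$ and all others in $X_2$, so that $|Y_3|=|X_3|/5$. An input is adjacent to the tuples obtained by replacing one of its coordinates by a neighbor. The active set $A_3$ consists of the inputs with exactly one coordinate in $A_2$.

If $s=0$, replace the active coordinate by its partner in a maximum matching of $A_2$, whenever it has one. This map is injective, so $\df(A_3)\le0.002|Y_3|$.

If $s=1$, let $B_3\subseteq A_3$ consist of the tuples whose active coordinate is in $B_2$. Since $k|A_2|/|X_2|\le0.2002$,
\[|B_3|=k|B_2|(|X_2|-|A_2|)^{k-1}\ge0.998\cdot0.7998\,|Y_3|\ge0.798|Y_3|.\]
A neighbor of $B_3$ has a coordinate in $\Gamma(B_2)$ or a coordinate in $A_2$. Hence $|\Gamma(B_3)|\le(0.001+0.2002)|Y_3|$, and $\df(A_3)\ge0.596|Y_3|$.

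Taking the exceptional event into account, the expected deficiencies differ by at least
\[(0.999\cdot0.596-0.002-0.005)\,|Y_3|>0.58|Y_3|,\]
while the size is $6|Y_3|\le2(qMN)^{tk}$. Finally, the status of an input of $X_3$ is determined by that of $tk$ inputs of $X_1$. So the gadget has order $\lfloor d/(tk)\rfloor$, and any large enough $T$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Compose a gadget of size $N\ge2$, gap $1/20$, and order $d\ge1$ with itself, and apply Lemma~\ref{lem:amplify} with $\gamma=1/3200$. For an absolute integer $T\ge2$, the result has size at most $N^T$, gap $1/20$, and order $\lfloor d^2/T\rfloor$. Start from the gadget of Lemma~\ref{lem:base} with order $2T$, and let $N_1$ be its size. After $j$ iterations the size is at most $N_1^{T^j}$ and the order is $T\cdot2^{2^j}$. The largest $j$ with $N_1^{T^j}\le N$ satisfies $2^j=\Omega((\log N)^{1/\log T})$.
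\end{proof}

\section{Application to Lower Bounds in Random-Order Streams}\label{sec:lower}

We first convert order into leakage at a constant rate.

\begin{lemma}\label{lem:stack}
There is a constant $p\in(0,1)$ such that for every $K\ge2$ there is a gadget of size at most $K$, gap $160^{-2\log^*K}$, and leakage $K^{-3}$ at rate $p$.
\end{lemma}

\begin{proof}
With $c$ from Theorem~\ref{thm:gadget}, write $K'=2^{(\log\log K)^{2/c}}$. Let $K_0$ be a large constant and $p=K_0^{-3}$. Put $\ell(K)=0$ for $K\le K_0$ and $\ell(K)=\ell(K')+1$ otherwise. For $K>K_0$ we have $N_0\le K'\le(K/2)^{1/3}$ and $(K')'\le\log K$, so $\ell(K)\le2\log^*K$. We obtain the gap $160^{-\ell(K)}$ by induction on $\ell(K)$.

For $K\le K_0$, take no sink and a single input, active exactly when $s=1$. The gap is $1$ and the leakage is $p\le K^{-3}$.

For $K>K_0$, apply Lemma~\ref{lem:compose}. The inner gadget is the one built for $K'$. The outer one is given by Theorem~\ref{thm:gadget}, with size at most $K'$ and order $d\ge2^{(\log\log K)^2}\ge3\log K$. The gap is divided by $160$. Since $M=2^{O(\log^*K')}\le K'$, the size is at most $2(K')^3\le K$, and the leakage is at most $(1/K')^{d+1}\le2^{-d}\le K^{-3}$.
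\end{proof}

We need the Ruzsa--Szemer\'edi graphs of Fischer \emph{et al.}~\cite{FLN02} (see also~\cite{GKK12}); intermediate sizes are obtained by taking disjoint copies. A matching is \emph{induced} if no other edge joins two of its vertices.

\begin{theorem}[from~\cite{FLN02}]\label{thm:rs}
There is $c_1>0$ such that for all large $n_0$, some bipartite graph on $n_0$ vertices is the edge-disjoint union of $t\ge n_0^{c_1/\log\log n_0}$ induced matchings $I_1,\dots,I_t$ of a common size $r\ge c_1n_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the gadget of Lemma~\ref{lem:stack} for $K=n^{2/5}$, with size $N$ and gap $\gamma=2^{-O(\log^*n)}$. Apply Proposition~\ref{prop:block} with $\eta=c_1p/200$ and the least allowed $M$. Take the graph of Theorem~\ref{thm:rs} with $n_0=\lfloor n/(8MN)\rfloor\ge\sqrt n$, and set $h=p\kappa r=\Omega(\gamma n)$. We choose $C$ so that $\varepsilon=2^{-C\log^*n}$ satisfies $\varepsilon n\le h/20$.

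For each $j\le t$ we build a random graph $G_j$. Every vertex $v$ of the Ruzsa--Szemer\'edi graph is replaced by a \emph{part}, made of:
\begin{itemize}
\item an $M$-block $(X_v,Y_v)$ whose active set $A_v$ is drawn with secret $s_v=\mathbf 1[v\in V(I_j)]$;
\item for each $x\in X_v$, two vertices $x',x''$ and one \emph{switch edge}, which is $x'x''$ if $x\in A_v$ and $x'x$ otherwise;
\item for each $(i,\xi)\in\{1,\dots,\kappa\}\times\{0,1\}$, a \emph{port edge} $a_{v,i,\xi}\,a'_{v,i,\xi}$, with $a_{v,i,\xi}$ also adjacent to all of $X_v$.
\end{itemize}
For every edge $uv$ of the Ruzsa--Szemer\'edi graph, with $u$ on the left, and every $i\le\kappa$, draw a uniform bit $\xi$ and add the \emph{long edge} $a'_{u,i,0}\,a'_{v,i,\xi}$. The graph $G_j$ is simple and bipartite. A part has at most $8MN$ vertices, and we add isolated vertices to reach $n$.

Write
\[q_v=|X_v|+|A_v|-\df(A_v)+2\kappa,\qquad\mathrm{err}_j=\sum_v|\df(A_v)-s_v\kappa|.\]

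\begin{claim}\label{claim:long}
A $1+\varepsilon$ approximate matching of $G_j$ misses at most $\mathrm{err}_j+\varepsilon n$ of the $\kappa r$ long edges above $I_j$.
\end{claim}

\begin{proof}
In each part, take the switch edges, the port edges, and a maximum matching between $A_v$ and $Y_v$. This gives $\sum_vq_v$ edges. For each $uv\in I_j$ there are $\min(\kappa,\df(A_u),\df(A_v))$ disjoint augmenting paths, each going from a free input through a port edge, a long edge, and a port edge to a free input. So the optimum is at least
\[\sum_vq_v+\kappa r-\sum_{v\in V(I_j)}|\df(A_v)-\kappa|.\]

Now take any matching, and let $k_v$ be the number of its long edges touching part $v$. The edges inside the part are covered by the inactive inputs, the $x'$ with $x$ active, the vertices $a_{v,i,\xi}$, and a minimum vertex cover of the graph between $A_v$ and $Y_v$. So the matching has at most $q_v$ edges inside the part. Its edges inside the part are also covered by $X_v$, the $x'$ with $x$ active, and the $2\kappa-k_v$ vertices $a'_{v,i,\xi}$ not used by its long edges. This gives a second bound, $q_v+\df(A_v)-k_v$.

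Use the first bound for $v\in V(I_j)$ and the second one elsewhere. As $I_j$ is induced, each long edge not above $I_j$ touches a part $v\notin V(I_j)$. Hence the size of the matching is at most $\sum_vq_v+\sum_{v\notin V(I_j)}\df(A_v)$ plus its number of long edges above $I_j$. Comparing with the optimum proves the claim.
\end{proof}

We now couple the $t$ streams. The edges of all the $G_j$ are indexed by the same set. Give each index an independent uniform arrival time in $[0,1]$, and call it \emph{early} if this time is at most $p$. All $t$ executions use the same times, the same bits $\xi$, and the same random choices of the algorithm.

The inputs of $X_v$ whose switch edge is early form a $p$-sample $S_v$. Given the times, draw independently for each $v$ a pair $A_v^0\sim\Pb_0$, $A_v^1\sim\Pb_1$, coupled so that the two sets agree on $S_v$ with maximum probability. Let $G_j$ use $A_v^{s_v}$. Each $G_j$ then has the right law and arrives in uniformly random order. Moreover, except with probability $n_0MK^{-3}=o(1)$, the early parts of all $t$ streams coincide.

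Call $j$ \emph{good} if the algorithm succeeds on $G_j$, if $\mathrm{err}_j\le h/20$, and if at least $h/2$ long edges above $I_j$ are early. We have $\E[\mathrm{err}_j]\le\eta\kappa n_0\le h/200$. By Markov's inequality and the Chernoff bound, $j$ is good with probability at least $1/2-1/10-o(1)\ge1/3$. So with probability at least $1/6$, at least $t/6$ indices are good. By Claim~\ref{claim:long}, for a good $j$ the output contains at least $h/3$ early long edges above $I_j$, and thereby states their bits correctly.

Suppose that the algorithm has at most $2^\sigma$ memory states. Fix all the randomness except the bits of the early long edges, in such a way that the early parts coincide. All $t$ outputs are then determined by the common state reached after the early part. For a given state and a given set of at least $t/6$ indices, these indices can all be good only if at least $ht/18$ specified bits take specified values. A union bound gives
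\[1/6-o(1)\le2^{\sigma}\cdot2^{t}\cdot2^{-ht/18}.\]
Therefore $\sigma=\Omega(ht)=n^{1+\Omega(1/\log\log n)}$.

For the last assertion of the theorem, take $n=\tow(\lfloor\log(1/\varepsilon)/C\rfloor)$. The first assertion then forces $f(\varepsilon)=\Omega(\log n/(\log\log n)^2)$.
\end{proof}

\section{Local Rules for Weighted $b$-Matchings}\label{sec:local}

We call a quantity \emph{elementary} in some parameters if it is at most an $h$-fold exponential of their sum, for an absolute constant $h$. Parallel edges are regarded as distinct. For a vector $x$ on edges, $x(v)$ is its sum over the edges at $v$, and $|x|$ is its total. Let $\mathcal P(F)$ be the convex hull of the $b$-matchings contained in the edge set $F$.

\begin{theorem}[Edmonds, see {\cite[Chapter~33]{Sch03}}]
A vector $x\in[0,1]^F$ lies in $\mathcal P(F)$ if and only if $x(v)\le b_v$ for all $v$, and
\[x(F[U])+x(J)\le\lfloor k/2\rfloor,\qquad\text{where }k=\textstyle\sum_{v\in U}b_v+|J|,\]
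for every $U\subseteq V$ and every set $J\subseteq F$ of edges with exactly one endpoint in $U$.
\end{theorem}

It follows that a thinly spread vector can be added to a point of $\mathcal P(F)$ at little cost. This kind of argument is common in stochastic matching, \emph{e.g.}~\cite{BFHR19}.

\begin{proposition}\label{prop:round}
Let $1/\delta\ge3$ be an integer and $x\in\mathcal P(F)$. Let $x'\ge0$ be a vector on $F$ with total at most $\delta^3$ between any two vertices. If $x(v)+x'(v)\le(1+3\delta)b_v$ for all $v$, then $(x+x')/(1+5\delta)\in\mathcal P(F)$.
\end{proposition}

\begin{proof}
Only the last family of constraints needs checking. If $k\le1$, the constraint involves no edge. If $2\le k\le1/\delta$, its edges lie on at most $k^2$ pairs of vertices, so $x'$ contributes at most $\delta\le\delta\lfloor k/2\rfloor$. If $k>1/\delta$, the degree and edge bounds show that $x+x'$ contributes at most $(1+3\delta)k/2\le(1+3\delta)(1+\delta)\lfloor k/2\rfloor$.
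\end{proof}

The next lemma is a variant of the local algorithm of Nguyen and Onak~\cite{NO08}. It is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
For all $\Delta$ and $\eta>0$ there are $r$, elementary in $\Delta$ and $1/\eta$, and a deterministic rule with the following property. Given an edge set $F$ of maximum degree at most $\Delta$ and weights $w$ in $[0,W_0]$, it produces $x\in\mathcal P(F)$, supported on edges of positive weight, with $w\cdot x\ge w(M_F)-\eta W_0|F|$. Each $x_e$ depends only on the weighted edges within distance $r$ of $e$.
\end{lemma}

We will have to evaluate such rules on a graph of which only a sample is available.

\begin{definition}
Fix $\Delta$. For an edge set $F$, let $F^\circ$ be obtained by deleting all edges at vertices of degree more than $\Delta$ in $F$. Let $(f_v)_{v\in V}$ be functions from edge sets of maximum degree at most $\Delta$ to $[0,1]$. This family is \emph{$r$-local} if $f_v(T)$ depends only on the edges that lie on a walk of length at most $r$ from $v$ in $T$.
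\end{definition}

Local statistics of bounded-degree graphs were estimated from random-order streams in~\cite{MMPS17}, and estimates by subgraph counts are central in~\cite{FHM26}. The version below makes no assumption on the degrees of $F$.

\begin{lemma}\label{lem:extrapolate}
Let $(f_v)$ be $r$-local, $0<p<1$, and $\eta>0$. There are functions $\hat f_v$ of edge sets and a number $K$, elementary in $r,\Delta,1/p,1/\eta$, such that:
\begin{enumerate}[(i)]
\item for every $F$ and a $p$-sample $S$ of $F$, we have $\sum_v|\E[\hat f_v(S)]-f_v(F^\circ)|\le\eta|F|$;
\item if $S$ and $S'$ differ in one edge, then $\sum_v|\hat f_v(S)-\hat f_v(S')|\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first test from a sample whether a set is empty, as in the unseen species problem~\cite{OSW16}.

\begin{claim}
For every $\tau>0$ there is a function $h:\mathbb N\to\mathbb R$ vanishing above some $J$, with $J$ and $\max|h|$ elementary in $1/p$ and $1/\tau$, such that for all $d\ge0$,
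\[\big|\E[h(\mathrm{Bin}(d,p))]-\mathbf 1[d=0]\big|\le\tau(1-p/2)^d.\]
\end{claim}

\begin{proof}
Let $a=\frac{1-p}{1-p/2}$ and $\psi(z)=(1-\frac p2)\frac{z+a}{1+az}$. Then $\psi(0)=1-p$, $\psi(-a)=0$, and $|\psi|\le1-p/2$ on the closed unit disc. For $\phi$ analytic on that disc, let $L(\phi)$ be the value at $-a$ of its Taylor polynomial of degree $J$ at $0$. Cauchy's estimates give
\[|L(\phi)|\le\frac{\max|\phi|}{1-a},\qquad|L(\phi)-\phi(-a)|\le\frac{a^{J+1}}{1-a}\max|\phi|.\]
Choose $J$ with $a^{J+1}/(1-a)\le\tau$, and set $h(k)=L\big(((\psi-1+p)/p)^k\big)$. Since $\psi-1+p$ vanishes at $0$, we have $h(k)=0$ for $k>J$. Also $|h|\le(2/p)^J/(1-a)$. By the binomial theorem $\E[h(\mathrm{Bin}(d,p))]=L(\psi^d)$, and the second estimate applies.
\end{proof}

Let $c_v(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}f_v(T')$, so that $f_v(F^\circ)=\sum_{T\subseteq F^\circ}c_v(T)$. If an edge of $T$ is on no walk of length at most $r$ from $v$ in $T$, the terms with and without this edge cancel. So a non-empty $T$ with $c_v(T)\ne0$ is connected, touches $v$, and has at most $N=r\Delta^r$ edges. In particular $\sum_v|c_v(T)|\le4^N$ for non-empty $T$.

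A \emph{pattern in $S$} is a pair $T\subseteq P\subseteq S$ with the following properties: $T$ is connected, $1\le|T|\le N$, every edge of $P$ touches $V(T)$, and every vertex of $V(T)$ has degree at most $\Delta$ in $P$. Thus $|P|\le N'=(N+1)\Delta$. Let $\partial_S(T,P)$ be the number of edges of $S\setminus P$ touching $V(T)$. A connected set $T$ with $1\le|T|\le N$ lies in $S^\circ$ exactly when it belongs to a pattern with $\partial_S=0$, and this pattern is then unique. Define
\[\hat f_v(S)=f_v(\emptyset)+\sum_{(T,P)\text{ in }S}c_v(T)\,p^{-|P|}\,h(\partial_S(T,P)).\]

A pattern in $F$ is in $S$ with probability $p^{|P|}$, and in that case $\partial_S$ has law $\mathrm{Bin}(\partial_F,p)$. So the sum in~(i) is at most
\[4^N\tau\sum_{(T,P)\text{ in }F}(1-p/2)^{\partial_F}\le4^N\tau\,(2/p)^{N'}\sum_{(T,P)\text{ in }F}(p/2)^{|P|}(1-p/2)^{\partial_F}.\]
The last sum is the expected number of connected sets of $1$ to $N$ edges in $S_1^\circ$, where $S_1$ is a $(p/2)$-sample of $F$. It is therefore at most $(N\Delta+1)^N|F|$, and a small enough $\tau$ gives~(i).

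For~(ii), let $S'=S\cup\{e\}$. The term of a pattern can change only if $e$ touches $V(T)$ and the term is non-zero for $S$ or for $S'$. All vertices of $V(T)$ then have degree at most $\Delta+J+1$ in $S'$. This leaves an elementary number of choices for $T$ and $P$, each contributing an elementary amount.
\end{proof}

A single $\hat f_v$ is very noisy, but averages over many vertices are accurate. We call the elements of $V\times\{1,2\}$ \emph{ends}.

\begin{lemma}\label{lem:average}
Given $r,\Delta,p,B,D,\theta$, there are $\beta_0$ and $C$, elementary in $r,\Delta,1/p,B,D,1/\theta$, with the following property. Let $\beta\ge\beta_0$ and $|F|\le D\nu$. Let $\chi(v,j)=f^j_v(F^\circ)$ for two $r$-local families $f^1,f^2$. Let $H$ be a multi-graph on the ends, with degrees at most $\beta$ and multiplicities at most $B$, and put
\[d(z)=\frac1\beta\sum_{zz'\in H}\chi(z').\]
From $H$, the two families, and a $p$-sample of $F$, one can compute $\hat d$, equal to zero outside $V(H)$, such that with probability at least $1-e^{-\nu/C}$ we have $|\hat d(z)-d(z)|\le\theta$ for all but at most $\theta\nu$ ends.
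\end{lemma}

\begin{proof}
Define $\hat d$ by replacing $\chi$ with the estimates of Lemma~\ref{lem:extrapolate}, for $\eta=\theta^2/(18D)$. Each column of the linear map $\chi\mapsto d$ has $\ell_1$-norm at most $1$ and $\ell_2$-norm at most $\sqrt{B/\beta}$. Hence $\|\E\hat d-d\|_1\le\theta^2\nu/9$. Moreover, one edge of the sample changes $\hat d$ by at most $2K$ in $\ell_1$ and by at most $2K\sqrt{B/\beta}$ in $\ell_2$.

Let $\Phi=\sum_z(|\hat d(z)-\E\hat d(z)|-\theta/3)_+$. By the Efron--Stein inequality,
\[\E\Phi\le\frac3\theta\sum_z\Var\hat d(z)\le\frac{12K^2BD\nu}{\theta\beta}\le\frac{\theta^2\nu}9\]
when $\beta_0$ is large enough. By McDiarmid's inequality, $\Phi\le2\theta^2\nu/9$ except with probability $e^{-\nu/C}$. An end with error above $\theta$ contributes at least $\theta/3$ to $\|\E\hat d-d\|_1+\Phi$, which is then at most $\theta^2\nu/3$.
\end{proof}

\section{Application to $b$-Matchings in Random-Order Streams}\label{sec:upper}

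Let $\delta=\Theta(\varepsilon)$ be such that $1/\delta\ge10$ is an integer. We first assume that the weights are integers in $[1,W_0]$ and that the capacities are at most $B$, where
\[W_0=\delta^{-1/\delta},\qquad B=2\delta^{-3}.\]
Both assumptions are removed at the end of the section. In the analysis, $\nu\ge1$ is any integer bounding the cardinality of all $b$-matchings; the algorithm does not use it. The endpoints of a maximal matching form a vertex cover of size at most $2\nu$.

A \emph{class} is a triple $c=(w,\alpha_1,\alpha_2)$, where $w\in\{1,\dots,W_0\}$ and $\alpha_1,\alpha_2$ are positive multiples of $\delta$ with $\alpha_1+\alpha_2=w-\delta$. Let $Q$ be the number of classes, and set
\begin{gather*}
\Lambda=\frac{4BW_0}\delta,\qquad\rho=1+6\Lambda Q,\qquad\eta=\frac\delta{\rho^2},\qquad T=\Big\lceil\frac{\ln(4W_0/\delta)}{\eta\delta}\Big\rceil,\\
\theta=\frac\delta{16\Lambda QW_0},\qquad R=\Big\lceil\frac{150W_0T}{\delta\theta}\Big\rceil,\qquad p=\frac{\delta^2}{2TQR}.
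\end{gather*}

To read a \emph{window} is to read the next $\mathrm{Bin}(m',p)$ edges, where $m'$ is the number of unread edges. Given the past, a window is a $p$-sample of the unread edges, in random order. The algorithm runs $1/\delta$ \emph{phases} of $2TQR$ windows each. The edges after the last window are \emph{late}. Each edge is late independently, with probability at least $1-\delta$.

The algorithm maintains a set $F$ of edges, initially empty, that grows only between phases. The edges of $F$ that have arrived are stored, and the others will be recognized and stored on arrival. We get a fresh $p$-sample of $F$ by taking the edges of $F$ in a new window, together with a $p$-sample of the edges of $F$ that arrived before it. At the end of the stream we return a maximum weight $b$-matching of $F$.

Each phase has a constant $D$, equal to $1$ in the first phase, for which we will show that $|F|\le D\nu$. We define $F^\circ$ with $\Delta=2BW_0D/\delta$, and we use the rule of Lemma~\ref{lem:local} with accuracy $\delta/(W_0D)$.

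A phase consists of $T$ \emph{rounds}. In round $t$ the algorithm computes numbers $\lambda_{t,c}(z)\in[0,3]$ for each class $c$ and end $z$. These numbers define \emph{prices} $y_t$ through a multiplicative weights update~\cite{AHK12}, starting from $y_1=0$. Let $x_t^0$ be the output of the local rule on $F^\circ$ for the reduced weights
\[w_t(uv)=(w(uv)-y_t(u)-y_t(v))_+.\]
The end $(v,j)$ is \emph{cheap} for $c=(w,\alpha_1,\alpha_2)$ if $y_t(v)<\alpha_j$, and $\chi_{t,c}$ is the indicator of the cheap ends. Then
\begin{gather}
\ell_{t,c}(v)=\sum_{j=1,2}\chi_{t,c}(v,j)\,\lambda_{t,c}(v,j),\qquad\ell_t(v)=\frac1{b_v}\Big(x^0_t(v)+\Lambda\sum_c\ell_{t,c}(v)\Big),\notag\\
y_{t+1}(v)=(1-\eta)\,y_t(v)+\eta\,(y_t(v)+\delta)\,\ell_t(v).\label{eq:update}
\end{gather}
We have $0\le\ell_t(v)\le\rho$, and $\ell_t(v)=0$ whenever $y_t(v)\ge W_0$. Hence $y_t(v)+\delta\le4W_0$ at all times.

The algorithm cannot compute the prices, because it has not seen all of $F$. However, with the stored numbers $\lambda$ held fixed, it can run this recursion on any given edge set of maximum degree at most $\Delta$ in place of $F^\circ$. Each round extends the range of dependence by the radius of the local rule plus a constant. So $\chi_{t,c}$ is given by two $r$-local families that are known at the start of round $t$, with $r$ elementary in $D$ and $1/\delta$. We apply Lemma~\ref{lem:average} with accuracy $\theta/R^2$, and let $\beta$ be the least integer that is at least $\beta_0$ and at least $2RB\Lambda Q/\delta^3$.

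An edge $uv$ has two \emph{links}, $\{(u,1),(v,2)\}$ and $\{(v,1),(u,2)\}$. In step $i$ of Algorithm~\ref{algo:phase}, for the class $(w,\alpha_1,\alpha_2)$, a link is \emph{acceptable} if:
\begin{itemize}
\item its edge has weight $w$;
\item both its ends had $\hat L<1$ at the start of the step;
\item both its ends have degree less than $\beta$ in $H_i$;
\item $H_i$ has fewer than $B$ links between these two ends.
\end{itemize}
An edge \emph{survives} the step if one of its links is acceptable for the final $H_i$. This can be tested later from the stored data.

\begin{algorithm}[h]
\caption{One phase, enlarging $F$ to $F'$}\label{algo:phase}
\begin{algorithmic}[1]
\For{each round $t=1,\dots,T$ and each class $c$}
  \State $\hat L\gets0$ \Comment{a sparse vector indexed by the ends}
  \For{each step $i=1,\dots,R$}
    \State $H_i\gets\emptyset$
    \State read a window, adding to $H_i$ each link that is acceptable on arrival\label{line:greedy}
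    \State read a window and form a fresh $p$-sample of $F$
    \State compute $\hat d_i$ for $H_i$ and $\chi_{t,c}$ by Lemma~\ref{lem:average}\label{line:estimate}
    \State $\hat L\gets\hat L+\hat d_i$
  \EndFor
  \State $\lambda_{t,c}\gets\min(3,(\hat L-\theta)_+)$
\EndFor
\State $F'\gets F\cup\{\text{edges with a stored link}\}\cup\{\text{unread edges surviving some step}\}$
\end{algorithmic}
\end{algorithm}

The first lemma is the usual residual sparsity property of greedy algorithms in random order (compare~\cite{Ber20}).

\begin{lemma}\label{lem:sparse}
A step stores at most $4\beta\nu$ links. With probability at least $1-e^{-\nu}$, at most $8\beta\nu/p$ unread edges survive it.
\end{lemma}

\begin{proof}
All links are covered by $4\nu$ ends, which gives the first bound. Generate the window of Line~\ref{line:greedy} by going through the unread edges in random order and tossing a coin of bias $p$ for each. A link that is not acceptable never becomes acceptable, so a surviving edge had an acceptable link when its coin was tossed. For such a toss, every success inserts a link. If there are $8\beta\nu/p$ such tosses, at most $4\beta\nu$ of them succeed. By the Chernoff bound this has probability at most $e^{-\beta\nu}$.
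\end{proof}

Accordingly, the next phase uses $D'=D+12TQR\beta/p$, which is elementary in $D$ and $1/\delta$. As there are $1/\delta$ phases, all the constants are at most $\tow(O(1/\delta))$. We call an execution \emph{regular} if the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:average} hold in every step. In Line~\ref{line:estimate}, the set $F$, the graph $H_i$, and the local families are all determined before the sample is drawn. So an execution is regular with probability at least $1-Ce^{-\nu/C}$, for some $C=\tow(O(1/\delta))$.

We say that an edge is \emph{captured} by $F$ if it is in $F$, or if $F$ contains $B$ edges with the same endpoints and the same weight.

\begin{lemma}\label{lem:oracle}
In any phase of a regular execution, for each round $t$ and class $c=(w,\alpha_1,\alpha_2)$, there are a vector $x_{t,c}\ge0$ on $F'$ and a vertex set $Z_{t,c}$ such that:
\begin{enumerate}[(i)]
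\item $x_{t,c}$ is supported on edges with $w_t>\delta$, and its total between any two vertices is at most $2RB/\beta$;
\item $x_{t,c}(v)\le\ell_{t,c}(v)+4\theta$ for all $v$, and $\sum_v(\ell_{t,c}(v)-x_{t,c}(v))_+\le4\theta\nu$;
\item $|Z_{t,c}|\le4|x_{t,c}|+9\theta\nu$;
\item every late edge of weight $w$ with a link between two cheap ends is captured by $F'$ or touches $Z_{t,c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_i$ be the vector estimated by $\hat d_i$, and let $L=\sum_id_i$. Call an end $z$ \emph{accurate} if $|\hat d_i(z)-d_i(z)|\le\theta/R^2$ for all $i$. At most $\theta\nu/R$ ends are inaccurate, so their degrees in $H=\bigcup_iH_i$ sum to at most $\beta\theta\nu$.

An end with $\hat L\ge1$ receives no further link, and its value $\hat L$ no longer changes. As $d_i\le1$, an accurate end therefore satisfies
\begin{equation}\label{eq:accurate}
L(z)\le2+\theta\le3\qquad\text{and}\qquad L(z)-2\theta\le\lambda_{t,c}(z)\le L(z).
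\end{equation}

For every link of $H$ whose two ends are cheap and accurate, put $1/\beta$ on its edge. This defines $x_{t,c}$, and~(i) is immediate. The mass placed at a cheap accurate end $z$ is $L(z)$ minus the contribution of its links to inaccurate ends. These contributions sum to at most $\theta\nu$. Moreover, $\lambda_{t,c}$ sums to at most $3\theta\nu$ over the inaccurate ends. Together with~\eqref{eq:accurate}, this proves~(ii).

Next we count the ends that are not cheap. Since $x_{t,c}(v)\le6$, the vertex cover gives $|x_{t,c}|\le12\nu$. By~(ii), in every round
\[\sum_v\ell_t(v)\le2\nu+28\Lambda Q\nu\le5\rho\nu.\]
By~\eqref{eq:update}, the sum of the prices grows by at most $\eta\cdot4W_0\cdot5\rho\nu\le20W_0\nu$ per round. An end that is not cheap has price at least $\delta$, so there are at most $40W_0T\nu/\delta$ such ends.

Let $S_i$ be the set of cheap ends of degree $\beta$ in $H_i$. Counting the links at these ends gives $|S_i|\le\sum_zd_i(z)$. We sum over $i$ and split the ends into inaccurate ones, accurate ones that are not cheap, and accurate cheap ones:
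\[\sum_i|S_i|\le\sum_zL(z)\le\theta\nu+\frac{120W_0T\nu}\delta+(2|x_{t,c}|+\theta\nu)\le\frac{150W_0T\nu}\delta.\]
So some step $i$ has $|S_i|\le\theta\nu$.

Let $Z_{t,c}$ consist of the vertices that have an end in $S_i$, or a cheap end whose final value $\hat L$ is at least $1$. An end of the second kind has $\lambda_{t,c}\ge1/2$. There are thus at most $2\sum_v\ell_{t,c}(v)\le4|x_{t,c}|+8\theta\nu$ of them, which proves~(iii).

For~(iv), suppose that the edge is not captured by $F'$. Then it does not survive step $i$, and $H_i$ has fewer than $B$ links parallel to its link. So one of the two cheap ends had $\hat L\ge1$ or belongs to $S_i$.
\end{proof}

\begin{lemma}\label{lem:value}
Let $M^*$ be a $b$-matching made of late edges. In a regular execution, the output has weight at least $\frac{(1-\delta)w(M^*)-6\delta\nu}{(1+2\delta)(1+5\delta)}$.
\end{lemma}

\begin{proof}
A captured edge stays captured. So in one of the $1/\delta$ phases, the edges of $M^*$ that are captured by $F'$ but not by $F$ weigh at most $\delta w(M^*)$. Fix this phase, and let $M'$ be the rest of $M^*$. Put
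\[x_t=x_t^0+\Lambda\sum_cx_{t,c},\qquad\bar x=\frac1T\sum_tx_t.\]

\begin{claim}\label{claim:round}
In every round, $w_t\cdot x_t\ge w_t(M')-5\delta\nu$.
\end{claim}

\begin{proof}
Consider first the edges of $M'$ captured by $F$. After replacing edges by parallel copies where needed, they form a $b$-matching of $F$. At most $2D\nu/\Delta=\delta\nu/(BW_0)$ vertices have degree above $\Delta$, so passing to $F^\circ$ loses at most $\delta\nu$. By Lemma~\ref{lem:local}, these edges have total reduced weight at most $w_t\cdot x_t^0+2\delta\nu$.

The other edges of $M'$ are not captured by $F'$. Those with $w_t\le2\delta$ contribute at most $2\delta\nu$. Let $uv$ be one with weight $w$ and $w_t(uv)>2\delta$. Let $\alpha_1$ be the least multiple of $\delta$ strictly above $y_t(u)$. Then $\alpha_2=w-\delta-\alpha_1>y_t(v)$, so $c=(w,\alpha_1,\alpha_2)$ is a class, and $uv$ touches $Z_{t,c}$ by Lemma~\ref{lem:oracle}(iv). By parts~(i) and~(iii) of that lemma, all such edges contribute at most
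\[BW_0\sum_c|Z_{t,c}|\le\sum_c\big(\Lambda\delta|x_{t,c}|+9BW_0\theta\nu\big)\le\Lambda\sum_cw_t\cdot x_{t,c}+\delta\nu.\qedhere\]
\end{proof}

Since $w_t>0$ on the support of $x_t$, we have $w\cdot x_t=w_t\cdot x_t+\sum_vy_t(v)x_t(v)$. We also have $w_t(M')\ge w(M')-\sum_vb_vy_t(v)$. So Claim~\ref{claim:round} gives
\begin{equation}\label{eq:gain}
w\cdot x_t\ge w(M')-5\delta\nu+\sum_vy_t(v)\,(x_t(v)-b_v).
\end{equation}
Summing~\eqref{eq:update} over $t$, with $y_1=0\le y_{T+1}$, yields $\sum_ty_t(v)\le\sum_t(y_t(v)+\delta)\ell_t(v)$. We multiply by $b_v$ and use Lemma~\ref{lem:oracle}(ii), then the fact that all weights are at least $1$:
\begin{align*}
\sum_{t,v}b_vy_t(v)&\le\sum_{t,v}(y_t(v)+\delta)\,x_t(v)+T\cdot4W_0\cdot\Lambda Q\cdot4\theta\nu\\
&\le\sum_{t,v}y_t(v)x_t(v)+2\delta T\,w\cdot\bar x+T\delta\nu.
\end{align*}
Averaging~\eqref{eq:gain} over $t$ therefore gives $(1+2\delta)\,w\cdot\bar x\ge w(M')-6\delta\nu$.

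It remains to round $\bar x$. By~\eqref{eq:update},
\[y_{t+1}(v)+\delta\ge(y_t(v)+\delta)\big(1+\eta(\ell_t(v)-1)\big).\]
As $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, we get $\eta\sum_t(\ell_t(v)-1)\le\ln(4W_0/\delta)+T\eta^2\rho^2$. So the average of $\ell_t(v)$ is at most $1+2\delta$, and Lemma~\ref{lem:oracle}(ii) gives $\bar x(v)\le(1+3\delta)b_v$. The average of the $x_t^0$ lies in $\mathcal P(F')$. The rest of $\bar x$ has total at most $2RB\Lambda Q/\beta\le\delta^3$ between any two vertices. By Proposition~\ref{prop:round}, $\bar x/(1+5\delta)\in\mathcal P(F')$, and all of $F'$ is stored at the end of the stream.
\end{proof}

\begin{proposition}\label{prop:core}
Suppose that the weights are integers in $[1,W_0]$, with arbitrary capacities. There are $C=\tow(O(1/\delta))$ and an algorithm that, with probability at least $1-Ce^{-\nu/C}$, uses $C\nu$ words and returns a $b$-matching of weight at least $(1-O(\delta))w(M_G)-O(\delta)\nu$.
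\end{proposition}

\begin{proof}
Suppose first that the capacities are at most $B$. By Hoeffding's inequality, the late edges of $M_G$ weigh at least $(1-\delta)w(M_G)-\delta\nu$, except with probability $e^{-2\delta^2\nu/W_0^2}$. We apply Lemma~\ref{lem:value} to them. The algorithm keeps the edges of $F$, the graphs $H_i$, and the values $\hat d_i$ and $\lambda$ at the ends of stored links. Each estimate is computed by enumerating patterns, using rationals of length at most $\tow(O(1/\delta))$. So a regular execution uses $\tow(O(1/\delta))\cdot\nu$ words.

In general, split each vertex with $b_v>B$ into $k_v=\lceil b_v/B\rceil$ copies of capacity $c_v=\lfloor b_v/k_v\rfloor\in[B/2,B]$. On arrival, each edge picks an independent uniform copy of each split endpoint. Any feasible solution of the new instance is a $b$-matching of $G$, so $\nu$ remains a valid bound.

To bound the loss, keep each edge of $M_G$ with probability $1-2\delta$, and then drop all edges at overfull copies. Fix a kept edge and its copy of $v$. The number of other kept edges at this copy is binomial, with mean at most $(1-2\delta)(c_v+1)\le(1-\delta)c_v$. By Chebyshev's inequality, it reaches $c_v$ with probability at most $1/(\delta^2c_v)\le\delta$. So the best feasible subset of $M_G$ has expected weight at least $(1-4\delta)w(M_G)$. The choices of one edge change this weight by at most $W_0$. By McDiarmid's inequality, it falls more than $\delta\nu$ below its mean with probability at most $e^{-2\delta^2\nu/W_0^2}$.
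\end{proof}

Let $\nu(G)$ be the maximum cardinality of a $b$-matching. Since $M_G$ is maximal, $\nu(G)\le2|M_G|$. Instances with small $\nu(G)$ can be solved exactly.

\begin{claim}\label{claim:small}
Suppose that the weights are integers in $[1,W_0]$. For every integer $\nu_0\ge1$, there is a one-pass algorithm using $O(W_0\nu_0^2)$ words that finds an optimal $b$-matching whenever $\nu(G)\le\nu_0$.
\end{claim}

\begin{proof}
Treat each weight separately. Keep an arriving edge $uv$ unless $\min(b_u,b_v)$ parallel edges of its weight are already kept, or one of its endpoints already has $3\nu_0+1$ kept edges of its weight. If $\nu(G)\le\nu_0$, the vertex cover shows that at most $2\nu_0(3\nu_0+1)W_0$ edges are kept. We abort if this number is exceeded.

Let $M$ be an optimal solution containing an edge $uv$ that was not kept. In the first case, some kept parallel edge of the same weight is not in $M$. In the second case, say at $u$, at most $\nu_0$ of the $3\nu_0+1$ kept edges are in $M$. At most $2\nu_0$ of them lead to vertices saturated by $M$, since the capacities of these vertices sum to at most $2\nu_0$. In both cases $uv$ can be exchanged for a kept edge of the same weight, and we repeat.
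\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For integer weights in $[1,W_0]$, choose $\nu_0=\tow(O(1/\delta))\cdot\log m$ with $Ce^{-\nu_0/C}\le\delta m^{-4}$. Run the algorithms of Proposition~\ref{prop:core} and Claim~\ref{claim:small} in parallel and keep the better solution. We analyze the first one with $\nu=\max(\nu(G),\nu_0)$. If $\nu(G)\le\nu_0$, the second one is exact, and otherwise $\nu\le w(M_G)$. So with probability at least $1-\delta m^{-4}$ we get a $1+O(\delta)$ approximation, using $\tow(O(1/\delta))\cdot(\nu(G)+\log^2m)$ words.

For arbitrary weights we adapt the reduction of Gupta and Peng~\cite{GP13}. The \emph{scale} of an edge of weight $w$ is $\lfloor\log_{1/\delta}w\rfloor$. For each residue modulo $1/\delta$, delete the scales with this residue. The remaining scales form \emph{groups} of $1/\delta-1$ consecutive scales. In each group, rescale the weights into $[1/\delta,W_0)$ and round them down, which loses at most a fraction $\delta$.

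We run the above algorithm on every group of every residue. All runs use the windows of the whole stream, whose restrictions to a group are windows for that group. A run is created when its first edge arrives, its earlier windows being empty. It is discarded once the whole weight range of its group is below $\delta/m$ times the largest weight seen. For each residue, the discarded groups weigh at most $\delta w(M_G)$ in total. At any time there are $O(\delta^{-1}\log(2\min(W,m)))$ runs, which gives the memory bound. At most $m/\delta$ runs are ever created, so all of them succeed with probability at least $1-m^{-3}$.

For some residue, the deleted scales carry at most a fraction $\delta$ of $w(M_G)$. The solutions of its groups then have total weight at least $(1-O(\delta))w(M_G)$. Merge them greedily, heaviest group first. The number of edges of one group rejected because a vertex $v$ is full is at most the number of edges accepted at $v$ from heavier groups. So we can charge the rejected edges to accepted ones in such a way that an accepted edge $e$ receives at most two edges from each lighter group. Edges of the $j$-th lighter group weigh at most $\delta^jw(e)$, so the total charge on $e$ is at most $4\delta w(e)$. The best merged solution over all residues is therefore a $1+O(\delta)$ approximation. Taking $\delta$ to be a small enough multiple of $\varepsilon$ completes the proof.
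\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK12} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8:121--164, 2012.

\bibitem{AB21} S.~Assadi and S.~Behnezhad. Beating two-thirds for random-order streaming matching. In \emph{ICALP}, 2021. arXiv:2102.07011.

\bibitem{AJX26} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.

\bibitem{BFHR19} S.~Behnezhad, A.~Farhadi, M.~Hajiaghayi, and N.~Reyhani. Stochastic matching with few queries: New algorithms and tools. In \emph{SODA}, 2019.

\bibitem{Ber20} A.~Bernstein. Improved bounds for matching in random-order streams. In \emph{ICALP}, 2020.

\bibitem{BIVW16} A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson. Bounded indistinguishability and the complexity of recovering secrets. In \emph{CRYPTO}, 2016.

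\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem{DG26} A.~Dudeja and M.~Grilnberger. A weighted-to-unweighted reduction for matroid intersection. arXiv:2602.15702, 2026.

\bibitem{FHM26} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight matching in random-order streams: A one-pass $(1-\epsilon)$-approximation. arXiv:2611.17248, version of December 2026.

\bibitem{FLN02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem{GKMS19} B.~Gamlath, S.~Kale, S.~Mitrovi\'c, and O.~Svensson. Weighted matchings via unweighted augmentations. In \emph{PODC}, 2019.

\bibitem{GKK12} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.

\bibitem{GP13} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In \emph{FOCS}, 2013.

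\bibitem{HW24} D.~Hashemi and W.~Wrzos-Kaminska. Weighted matching in the random-order streaming and robust communication models. arXiv:2408.15434, 2024.

\bibitem{HS22} C.-C.~Huang and F.~Sellier. Maximum weight $b$-matchings in random-order streams. In \emph{ESA}, 2022. arXiv:2207.03863.

\bibitem{HS24} C.-C.~Huang and F.~Sellier. Robust sparsification for matroid intersection with applications. In \emph{SODA}, 2024.

\bibitem{KMNT20} M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos. Space efficient approximation to maximum matching size from uniform edge samples. In \emph{SODA}, 2020.

\bibitem{KMM12} C.~Konrad, F.~Magniez, and C.~Mathieu. Maximum matching in semi-streaming with few passes. In \emph{APPROX/RANDOM}, 2012.

\bibitem{MMPS17} M.~Monemizadeh, S.~Muthukrishnan, P.~Peng, and C.~Sohler. Testable bounded degree graph properties are random order streamable. In \emph{ICALP}, 2017.

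\bibitem{NO08} H.~N.~Nguyen and K.~Onak. Constant-time approximation algorithms via local improvements. In \emph{FOCS}, 2008.

\bibitem{OSW16} A.~Orlitsky, A.~T.~Suresh, and Y.~Wu. Optimal prediction of the number of unseen species. \emph{PNAS}, 113(47), 2016.

\bibitem{PS19} A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model. \emph{ACM Trans. Algorithms}, 15(2), 2019.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\appendix

\section{Details from Earlier Sections}

\subsection{Concentration Inequalities}\label{app:prob}

\begin{proposition}
Let $f$ be a real function of $k$ independent random variables.
\begin{enumerate}[(i)]
\item (McDiarmid; Hoeffding for sums.) If changing one variable changes $f$ by at most $c$, then for $a>0$ both $\Pb[f\ge\E f+a]$ and $\Pb[f\le\E f-a]$ are at most $e^{-2a^2/(kc^2)}$.
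\item (Efron--Stein.) If the variables are bits, and $\Delta_if$ is the change in $f$ when bit $i$ is flipped, then $\Var f\le\sum_i\E[(\Delta_if)^2]$.
\item (Chernoff.) If $f$ is binomial with mean $\mu$, then $\Pb[f\le\mu/2]\le e^{-\mu/8}$.
\end{enumerate}
\end{proposition}

\subsection{The Local Rule of Lemma~\ref{lem:local}}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $k=\lceil2/\eta\rceil$. A \emph{move} is a connected set of at most $4k$ edges. Applying it to a $b$-matching means taking the symmetric difference.

Let $M$ be any $b$-matching of $F$. At each vertex, pair as many edges of $M\setminus M_F$ as possible with edges of $M_F\setminus M$. This splits $M\triangle M_F$ into alternating trails, open or closed. Along each trail, delete every $k$-th edge of $M_F$. The remaining pieces are moves.

Applying any one piece to $M$ gives a $b$-matching. Indeed, an edge added at $v$ is either paired at $v$ with a removed edge of the same piece, or is one of at most $b_v-\deg_M(v)$ unpaired edges at $v$. The gains of the pieces sum to at least
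\[g(M)=w(M_F)-w(M)-W_0|F|/k.\]

Let $N$, elementary in $\Delta$ and $k$, bound the number of moves that share a vertex with a given move. Start from $M=\emptyset$ and repeat the following $4Nk$ times. Mark each move independently with probability $1/(2N)$. Then apply every marked move that shares no vertex with another marked move and that yields a heavier $b$-matching. These moves are vertex-disjoint, so $M$ remains a $b$-matching and their gains add up.

A given move is marked, with no marked neighbor, with probability at least $1/(4N)$. So the expected gain of an iteration is at least $g(M)/(4N)$. At the end, $\E[g(M)]\le e^{-k}W_0|F|\le W_0|F|/k$, and hence $\E[w(M)]\ge w(M_F)-\eta W_0|F|$.

Let $x_e=\Pb[e\in M]$ for the edges of positive weight, and $x_e=0$ for the others. Then $x\in\mathcal P(F)$ has the required weight. One iteration propagates information over distance $O(k)$, so we can take $r=O(Nk^2)$.
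\end{proof}

\end{document}
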